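# Universal posets of size $2^{n/3+o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a poset with $2^{n/3+o(n)}$ elements containing every $n$-element poset as an induced subposet. The best previous bound was $2^{n/2+o(n)}$. For posets of height at most three we obtain the optimal bound $2^{n/4+o(n)}$.

## 1. Introduction

A poset $Q$ *contains* a poset $P$ if there is a map $\iota:P\to Q$ such that $u\le_P v$ if and only if $\iota(u)\le_Q\iota(v)$. Hamkins [4] asked for the least size $g(n)$ of a poset containing all $n$-element posets.

There are at least $2^{\lfloor n^2/4\rfloor}$ posets of height at most two on $[n]$, and each is determined by its map into a universal poset. Hence $g(n)\ge 2^{n/4-1}$. The Boolean lattice gives $g(n)\le 2^n$. Bastide, Groenland and Nenadov [2] proved $g(n)\le 2^{2n/3+O(\sqrt n)}$. The best known bound, due to Balogh, Garcia and Sales [1], is
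$$g(n)\le 2^{n/2+o(n)}.$$
Bonamy, Esperet, Groenland and Scott [3] gave a comparability labelling scheme with $n/4+o(n)$ bits per element. The relation on their labels is not transitive, so it does not give a universal poset.

We prove the following.

**Theorem 1.** $g(n)\le 2^{n/3+o(n)}$.

Consequently, there is a comparability graph on $2^{n/3+o(n)}$ vertices containing every $n$-vertex comparability graph as an induced subgraph.

We also determine the exponent for posets of height at most three, that is, with no chain of four elements. Almost all posets are of this kind [5].

**Theorem 2.** The least size of a poset containing all $n$-element posets of height at most three is $2^{n/4+o(n)}$.

Whether $g(n)=2^{n/4+o(n)}$ remains open. As in [1], and unlike in [2], our universal poset is not constructed inside the Boolean lattice $2^{[n]}$.

**Method.** From [3] we take the use of the regularity lemma: only pairs of parts with intermediate density are expensive to describe, and these pairs form a triangle-free graph. From [1] we take the idea of labelling elements by truncated down-sets and up-sets. In [1], the elements of one set $S$ record their relations to $S$, and all other elements record everything.

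To get below $n/2$, the two sides of an expensive pair must share the work without destroying transitivity. We give a criterion for this in Section 2. We meet it by deciding which of $x$ and $y$ records their relation through a monotone Boolean function of the relations between $x$ and five random elements of the poset.

**Notation.** Write ${\downarrow}v=\{u:u\le v\}$, ${\uparrow}v=\{u:u\ge v\}$ and $z_+=\max(z,0)$. Let $H$ be the binary entropy function. It is concave, and $\binom ab\le 2^{aH(b/a)}$. For $0\le z\le 1/2$ we have $H(z)\ge 2z$, and $|H(p)-H(p')|\le H(z)$ whenever $|p-p'|\le z$.

## 2. From plans to universal posets

For an element $v$ of a poset $P$ and a nonempty set $A\subseteq P$, put
$$e_v(A)=|A|\,H\!\left(\frac{|A\cap{\downarrow}v|}{|A|}\right)+|A|\,H\!\left(\frac{|A\cap{\uparrow}v|}{|A|}\right),$$
and let $e_v(\emptyset)=0$. Then $0\le e_v(A)\le2|A|$. By concavity,
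$$e_v(A)+e_v(B)\le e_v(A\cup B)\quad\text{for disjoint }A,B.\tag{1}$$

**Definition.** A *plan* for $P$ consists of a partition of $P$ into *cells*, a binary relation $\lhd$ on $P$, and a set $K(v)\subseteq P$ for each $v\in P$, satisfying the following conditions.

* **(P1)** Whether $u\lhd v$, and whether $u\in K(v)$, depend only on the cells of $u$ and $v$.
* **(P2)** If $u<v$, then $u\lhd v$.
* **(P3)** If $v_0\lhd v_1\lhd\dots\lhd v_\ell$ and $v_0\not\le v_\ell$, then some term of the sequence belongs to $\bigcap_{i=0}^{\ell}K(v_i)$.

We say that $v$ *knows* $u$ if $u\in K(v)$. A term as in (P3) is a *hub* of the sequence. Define
$$\operatorname{cost}(v)=\sum_{\text{cells }C\subseteq K(v)}e_v(C).$$
If $|P|=n$, the *$c$-excess* of the plan is $\sum_v(\operatorname{cost}(v)-cn)_+$.

**Lemma 3.** Let $c,\gamma>0$. Let $\mathcal F$ be a family of $n$-element posets, each having a plan with at most $M$ cells and $c$-excess at most $\gamma^2n^2$. Then some poset of size at most $(n+1)^{O_M(1)}2^{(c+3\gamma)n}$ contains every member of $\mathcal F$.

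*Proof.* **Removing the excess.** Given a plan, let $E=\{v:\operatorname{cost}(v)>(c+\gamma)n\}$, so $|E|\le\gamma n$. Split every cell according to membership in $E$. Replace $K(v)$ by $E$ if $v\in E$, and by $K(v)\cup E$ otherwise.

This is again a plan: any term in $E$ is a hub, and a sequence avoiding $E$ keeps its old hub. There are at most $2M$ cells. By (1), every cost is now at most $(c+\gamma)n+2|E|\le(c+3\gamma)n$.

**Fixing the plan.** Identify each ground set with $[n]$ so that the cells are intervals. By (P1), there are only $(n+1)^{O_M(1)}$ possibilities for the cells, $\lhd$ and $K$. We may treat each possibility separately and take the disjoint union of the resulting posets. So assume that all members of $\mathcal F$ have the same cells, the same $\lhd$ and the same $K$.

**Labels.** For $P\in\mathcal F$ and $v\in[n]$, define
$$L_P(v)=\bigl(v,\ K(v)\cap{\downarrow_P}v,\ K(v)\cap{\uparrow_P}v\bigr).$$
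There are at most $n(n+1)^{4M}$ choices for $v$ and the sizes of the intersections of the last two coordinates with the cells. These data determine $\operatorname{cost}(v)$, and at most $2^{\operatorname{cost}(v)}$ labels agree with them. So there are at most $n(n+1)^{4M}2^{(c+3\gamma)n}$ distinct labels.

**The order.** Form a digraph on the labels, with an arc from $L_Q(u)$ to $L_Q(v)$ whenever $Q\in\mathcal F$ and $u<_Qv$. Its strongly connected components, ordered by reachability, form a poset. It suffices to show, for each $P\in\mathcal F$, that $L_P(v)$ is reachable from $L_P(u)$ if and only if $u\le_Pv$.

The "if" direction is immediate. Conversely, let $(v_i,D_i,U_i)$, $0\le i\le\ell$, be a directed walk from $L_P(u)$ to $L_P(v)$, and suppose $u\not\le_Pv$. By (P2), $v_0\lhd\dots\lhd v_\ell$. By (P3) for $P$, there is a hub $h=v_j$. Since $h\in K(v_j)$, we have $h\in D_j\cap U_j$.

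Two consecutive labels of the walk come from a common poset in which $v_i<v_{i+1}$, and both these elements know $h$. Transitivity in that poset gives
$$h\in D_i\Rightarrow h\in D_{i+1},\qquad h\in U_{i+1}\Rightarrow h\in U_i.$$
Thus $h\in U_0\cap D_\ell$. This means $u\le_Ph\le_Pv$, a contradiction. ∎

## 3. The regular partition

A pair $(V,V')$ of disjoint vertex sets in a graph is *$\varepsilon$-regular* if, for all $A\subseteq V$ and $A'\subseteq V'$ with $|A|\ge\varepsilon|V|$ and $|A'|\ge\varepsilon|V'|$, the edge densities of $(A,A')$ and $(V,V')$ differ by at most $\varepsilon$. We use the following standard form of Szemerédi's lemma [6]; see also [1, Section 3].

**Regularity lemma.** For every $\varepsilon>0$ and integer $q$ there is $k_0$ such that the following holds. Given a graph on $n\ge k_0$ vertices and a partition of its vertices into at most $q$ sets, there is a partition $V_0,V_1,\dots,V_k$ with $k\le k_0$ such that:

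* $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|$;
* each $V_i$ with $i\ge1$ lies in one of the given sets;
* all but at most $\varepsilon k^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $\varepsilon$-regular.

For the rest of the paper, fix $0<\delta<1/10$, let $T=\lceil\delta^{-2}\rceil$, and choose $\varepsilon\in(0,1/2)$ with
$$3T H(\varepsilon)+222\varepsilon\le\delta.\tag{2}$$
Let $n$ be sufficiently large in terms of these constants, and let $P$ be an $n$-element poset.

Cut a linear extension of $P$ into at most $\lceil1/\varepsilon\rceil$ intervals of size at most $2\varepsilon n$. Apply the regularity lemma to the comparability graph with this initial partition. Number $V_1,\dots,V_k$ so that parts in earlier intervals come first, and let $m$ be their common size. Split each of them into $T$ *groups* $V_{i,1},\dots,V_{i,T}$, of sizes as equal as possible.

Call a pair of indices $i,j\ge1$ *good* if $V_i,V_j$ lie in different intervals and form an $\varepsilon$-regular pair. Write $p_{ij}$ for its density. At most $6\varepsilon n^2$ ordered pairs of elements do not lie in a good pair of parts.

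If $i<j$ is a good pair, all comparabilities between its parts go upwards from $V_i$ to $V_j$. Let $N(v)$ be the set of elements comparable with $v$. For a good pair $i,j$ in either order, $v\in V_i$ and nonempty $A\subseteq V_j$, we therefore have
$$e_v(A)=|A|\,H\bigl(|N(v)\cap A|/|A|\bigr)\le|A|.\tag{3}$$
Regularity gives the following for every good pair.

**(R)** If $A\subseteq V_j$ and $|A|\ge\varepsilon m$, then $|N(v)\cap A|/|A|$ is within $\varepsilon$ of $p_{ij}$ for all but at most $2\varepsilon m$ elements $v\in V_i$.

Consequently, for every $A\subseteq V_j$,
$$\sum_{v\in V_i}\bigl(e_v(A)-|A|H(p_{ij})\bigr)_+\le(H(\varepsilon)+2\varepsilon)m^2\le3H(\varepsilon)m^2.\tag{4}$$
When $|A|<\varepsilon m$, this follows directly from (3).

A good pair is *grey* if $\delta\le p_{ij}\le1-\delta$. Let $G$ be the graph of grey pairs on $[k]$. Write $i\sim j$ for adjacency, write $i\to j$ if $i\sim j$ and $i<j$, and put $d(i)=\deg_G(i)/k$.

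**Lemma 4.** If $i_0\to i_1\to\dots\to i_\ell$ with $\ell\ge2$, then $i_0\not\sim i_\ell$. In particular, $G$ is triangle-free.

*Proof.* By (R), all but $2\varepsilon m$ elements $x\in V_{i_0}$ lie below at least $(\delta-\varepsilon)m\ge\varepsilon m$ elements of $V_{i_1}$. Fix such an $x$.

By transitivity, there are no comparabilities between $V_{i_s}\cap{\uparrow}x$ and $V_{i_{s+1}}\setminus{\uparrow}x$. If the first set has size at least $\varepsilon m$, regularity forces the second to have size less than $\varepsilon m$. By induction, $x$ lies below more than $(1-\varepsilon)m$ elements of $V_{i_\ell}$.

The density between $V_{i_0}$ and $V_{i_\ell}$ is thus at least $(1-2\varepsilon)(1-\varepsilon)>1-\delta$. ∎

The cells of all our plans will refine $V_0,\dots,V_k$. Let $\operatorname{cost}_j(v)$ be the contribution to $\operatorname{cost}(v)$ from cells in $V_j$.

**Lemma 5.** Suppose that we have such a plan and a *rate* $c_{ij}\ge0$ for each ordered grey pair. Put
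$$\Delta_{ij}=\sum_{v\in V_i}\bigl(\operatorname{cost}_j(v)-c_{ij}m\bigr)_+.$$
Assume that

* **(a)** $\sum_{j:\,j\sim i}c_{ij}\le ck$ for every $i\in[k]$;
* **(b)** $\sum_{(i,j):\,i\sim j}\Delta_{ij}\le2\delta n^2$.

Then the $c$-excess is at most $3H(\delta)n^2$.

*Proof.* By (a) and $km\le n$, the excess is at most the sum in (b) plus the total cost from pairs of parts that are not grey.

Pairs that are not good, including those involving $V_0$ and those with $i=j$, contribute at most $12\varepsilon n^2\le\delta n^2$. By (1), (2) and (4), each ordered good pair that is not grey contributes at most $(H(\delta)+\delta)m^2$. The excess is therefore at most $(H(\delta)+4\delta)n^2\le3H(\delta)n^2$. ∎

We can apply Lemma 3 with $\gamma=\sqrt{3H(\delta)}$, which tends to zero with $\delta$. So, to obtain a universal poset of size $2^{cn+o(n)}$ for a family, it suffices to find for each member a plan and rates satisfying (a) and (b), with the number of cells bounded in terms of $\delta$ and $\varepsilon$.

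## 4. Monotone functions that divide the cost

A function $\varphi:\{0,1\}^5\to\{0,1\}$ is *monotone* if it is nondecreasing in each coordinate. Let $f_\varphi(p)$ be the probability that $\varphi=1$ when its inputs are independent and each equals $1$ with probability $p$. Coupling the inputs shows that $|f_\varphi(p)-f_\varphi(p')|\le5|p-p'|$.

**Lemma 6.** For every $w\in[0,1]$ there is a monotone $\varphi:\{0,1\}^5\to\{0,1\}$ such that, for all $p\in[0,1]$,
$$w\,f_\varphi(p)H(p)\le\tfrac13,\qquad(1-w)(1-f_\varphi(p))H(p)\le\tfrac13.$$
We can take $\varphi\equiv1$ when $w\le1/3$, and $\varphi\equiv0$ when $w\ge2/3$.

*Proof.* The last sentence is clear. If $\varphi$ works for $w$, then its dual $1-\varphi(1-z_1,\dots,1-z_5)$ works for $1-w$, since $H(p)=H(1-p)$. So assume $1/2\le w\le2/3$.

Put $q=1-p$, and choose $\varphi$ from the following table.

| Row | Range of $w$ | $\varphi$ | $f=f_\varphi$ | $\alpha$ | $\beta$ |
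|---|---|---|---|---|---|
| 1 | $[.5,.535]$ | $z_1$ | $p$ | .618 | .618 |
| 2 | $[.535,.55]$ | $z_1\wedge(z_2\vee z_3\vee z_4)$ | $p(1-q^3)$ | .604 | .709 |
| 3 | $[.55,.56]$ | $z_1\wedge(z_2\vee z_3\vee(z_4\wedge z_5))$ | $p(1-2q^3+q^4)$ | .595 | .737 |
| 4 | $[.56,.582]$ | $z_1\wedge(z_2\vee z_3)$ | $p(1-q^2)$ | .572 | .750 |
| 5 | $[.582,.6]$ | $z_1\wedge(z_2\vee(z_3\wedge z_4))$ | $p^2(1+pq)$ | .544 | .795 |
| 6 | $[.6,2/3]$ | $z_1\wedge z_2$ | $p^2$ | .464 | .822 |

In each row, $w\alpha\le1/3$ and $(1-w)\beta\le1/3$ throughout the stated range. It remains to prove $fH\le\alpha$ and $(1-f)H\le\beta$. We use log-concavity to reduce each inequality to three evaluations.

Each $f$ is displayed as a product of positive concave functions on $(0,1)$, so $fH$ is log-concave. Also $1-f=q\psi$, where $\psi\ge1$ is, in the six rows respectively,
$$1,\quad 1+q^2-q^3,\quad 1+2q^2-3q^3+q^4,\quad 1+pq,\quad 1+p-p^3,\quad 1+p.$$
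These are concave except in rows 2 and 3. In those rows, $\psi''\le4$ everywhere and $\psi''<0$ for $q\ge1/2$, so
$$(\ln(q\psi))''\le-q^{-2}+\psi''/\psi\le0.$$
Thus $(1-f)H$ is also log-concave in every row.

Let $F$ be positive and log-concave on $(0,1)$, with values $F_-,F_0,F_+$ at $p_0-.01,\ p_0,\ p_0+.01$. If $F_0\ge\max(F_-,F_+)$, then $F\le F_0$ outside $[p_0-.01,p_0+.01]$. Extending the two secants of $\ln F$ through $p_0$ bounds $F$ inside this interval, and gives
$$\sup F\le F_0^2/\min(F_-,F_+).\tag{5}$$
The required values, rounded to four decimal places, are as follows.

| Row | $p_0$ | $F_-,F_0,F_+$ for $F=fH$ | $p_0$ | $F_-,F_0,F_+$ for $F=(1-f)H$ |
|---|---|---|---|---|
| 1 | .70 | .6163, .6169, .6168 | .30 | .6168, .6169, .6163 |
| 2 | .72 | .6017, .6024, .6022 | .30 | .7070, .7076, .7072 |
| 3 | .73 | .5927, .5934, .5931 | .31 | .7348, .7354, .7351 |
| 4 | .745 | .5701, .5706, .5701 | .32 | .7481, .7488, .7485 |
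| 5 | .765 | .5426, .5431, .5426 | .34 | .7933, .7939, .7936 |
| 6 | .79 | .4625, .4628, .4620 | .365 | .8202, .8206, .8202 |

The middle value is always the largest. Allowing an error of $.00005$ in each entry, (5) gives the stated bounds $\alpha$ and $\beta$. ∎

## 5. Proof of Theorem 1

We construct a plan and rates satisfying Lemma 5 with $c=1/3$.

Suppose first that $d(i)+d(j)\le2/3$ for every edge $ij$ of $G$. Let $B$ be the union of $V_0$ and the parts with $d(i)>1/3$. Use the parts as cells, and let $u\lhd v$ for all $u,v$. Put $K(v)=B$ for $v\in B$, and $K(v)=P$ otherwise. Any term in $B$ is a hub, and if a sequence avoids $B$, every term is a hub.

Set $c_{ij}=1$ if $d(i)\le1/3$, and $c_{ij}=0$ otherwise. Then (a) holds. No two parts in $B$ are adjacent, so (3) gives $\Delta_{ij}=0$ for every grey pair. This settles the first case.

From now on, choose an edge $a\to b$ maximising $d(a)+d(b)$, and assume $d(a)+d(b)>2/3$.

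### 5.1. Four layers

Define
$$I_1=\{i:i\to a\},\quad I_2=\{i:i\to b\},\quad I_3=\{i:a\to i\},\quad I_4=\{i:b\to i\},$$
and put
$$X=I_2\cup I_4,\qquad Y=I_1\cup I_3,\qquad R=[k]\setminus(X\cup Y).$$
The sets $X$ and $Y$ are the neighbourhoods of $b$ and $a$. Since $G$ is triangle-free, they are disjoint independent sets.

Every edge between $X$ and $Y$ has one of the forms
$$I_1\to I_2,\qquad I_2\to I_3,\qquad I_3\to I_4.\tag{6}$$
Indeed, write $i_s$ for an index in $I_s$. Lemma 4 excludes the other possibilities:

* $i_2\to i_1$ would give $i_2\to i_1\to a\to b$, although $i_2\sim b$.
* $i_3\to i_2$ would give $a\to i_3\to i_2\to b$, although $a\sim b$.
* $i_4\to i_3$ would give $a\to b\to i_4\to i_3$, although $a\sim i_3$.
* The path $i_1\to a\to b\to i_4$ shows that $i_1\not\sim i_4$.

Let $r=|R|/k=1-d(a)-d(b)<1/3$. For $i\in X\cup Y$, put
$$\rho(i)=|\{j\in R:j\sim i\}|/k,\qquad w(i)=d(i)+\rho(i).$$
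Suppose that $i\in X$ and $j\in Y$ are adjacent. The choice of $a,b$ gives $d(i)+d(j)\le1-r$, and triangle-freeness gives $\rho(i)+\rho(j)\le r$. Hence
$$w(i)+w(j)\le1.\tag{7}$$
Every index in $X\cup Y$ is adjacent to $a\in X$ or $b\in Y$, so all these weights lie in $(0,1)$.

For $j\in Y$, let $\varphi_j$ be given by Lemma 6 for $w(j)$, using the constant functions in the ranges stated there. Write $f_j=f_{\varphi_j}$.

### 5.2. The plan

For a set $J$ of indices, write $V_J=\bigcup_{i\in J}V_i$. For each $j\in Y$ and $t\in[T]$, choose five *samples* $s_{j,t,1},\dots,s_{j,t,5}\in V_j$. All choices are uniform and independent. Let $S$ be the set of all samples.

For $j\in Y$, let $N_j$ be the union of the parts $V_i$ with $i\in X$ and $i\sim j$. For $x$ in such a part $V_i$, define $z_{j,t}(x)\in\{0,1\}^5$ by
$$z_{j,t}(x)_l=\begin{cases}\mathbf 1[x\le s_{j,t,l}]&\text{if }i\to j,\\ \mathbf 1[s_{j,t,l}\not\le x]&\text{if }j\to i.\end{cases}\tag{8}$$
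Put
$$W_{j,t}=\{x\in N_j:\varphi_j(z_{j,t}(x))=1\}.$$

Define $K$ as follows.

* For $v\in V_0\cup V_R$, let $K(v)=V_0\cup V_R$.
* For $y\in V_{j,t}$ with $j\in Y$, let $K(y)=P\setminus(N_j\setminus W_{j,t})$.
* For $x\in V_X$, let $K(x)=P\setminus\bigcup\{V_{j,t}:j\in Y,\ t\in[T],\ x\in W_{j,t}\}$.

Thus, for $x\in N_j$ and $y\in V_{j,t}$, exactly one of the two knows the other. It is $y$ that knows $x$ precisely when $x\in W_{j,t}$.

Define
$$u\lhd v\quad\Longleftrightarrow\quad S\cap{\downarrow}u\subseteq S\cap{\downarrow}v\ \text{ and }\ S\cap{\uparrow}v\subseteq S\cap{\uparrow}u.$$
This relation is reflexive and transitive, and satisfies (P2).

Obtain the cells by splitting $V_0$ and every group according to the pair $(S\cap{\downarrow}v,\ S\cap{\uparrow}v)$. Then (P1) holds. There are at most $(kT+1)4^{5kT}$ cells, which is bounded in terms of $\delta$ and $\varepsilon$.

**Claim.** Property (P3) holds for every choice of the samples.

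*Proof.* Let $v_0\lhd\dots\lhd v_\ell$ with $v_0\not\le v_\ell$. For any terms $x,x'$ and any $s\in S$,
$$x\le s\quad\Longrightarrow\quad s\not\le x'.\tag{9}$$
Otherwise, $v_0\lhd x$ and $x'\lhd v_\ell$ would give $v_0\le s\le v_\ell$.

Any term in $V_0\cup V_R$ is a hub, so assume that all terms lie in $V_X\cup V_Y$. All elements of $V_X$ know all of $V_X$, and likewise for $V_Y$. In particular, we may assume that some term lies in $V_X$.

Let $h$ be the first term in $V_{I_4}$ if there is one, and otherwise the first term in $V_{I_2}$. If every term in $V_Y$ knows $h$, then $h$ is a hub.

Otherwise, there is a term $y\in V_{j,t}$, with $j\in Y$, such that $h\in N_j\setminus W_{j,t}$. We show that $y$ is a hub. It is enough to show that no term lies in $W_{j,t}$. Since $\varphi_j$ is monotone and $\varphi_j(z_{j,t}(h))=0$, it suffices to prove
$$z_{j,t}(x)\le z_{j,t}(h)\quad\text{coordinatewise, for every term }x\in N_j.$$

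Suppose that $x$ and $h$ both lie in $V_{I_2}$, or both lie in $V_{I_4}$. Then $h\lhd x$ by the choice of $h$. By (6), the same line of (8) applies to both. For $s\in S$, the relation $h\lhd x$ gives
$$x\le s\Rightarrow h\le s,\qquad s\not\le x\Rightarrow s\not\le h.$$
This is the required inequality for either line.

Otherwise, $h\in V_{I_4}$ and $x\in V_{I_2}$. By (6), $j\in I_3$, the first line of (8) applies to $x$, and the second applies to $h$. The required inequality is then (9) with $x'=h$. ∎

### 5.3. The rates

For a grey pair with $j\in R$, set $c_{ij}=1$. For a grey pair with $i\in R$ and $j\notin R$, set $c_{ij}=0$. In both cases $\Delta_{ij}=0$, by (3) and the definition of $K$.

For adjacent $i\in X$ and $j\in Y$, put $\pi_{ij}=p_{ij}$ if $i\to j$, and $\pi_{ij}=1-p_{ij}$ otherwise. Thus $H(\pi_{ij})=H(p_{ij})$. Set
$$c_{ji}=f_j(\pi_{ij})H(\pi_{ij}),\qquad c_{ij}=(1-f_j(\pi_{ij}))H(\pi_{ij}).$$

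We check (a). For $i\in R$, the sum of the rates is at most $|R|<k/3$.

Now let $i\in X\cup Y$. For every neighbour $j\in X\cup Y$, Lemma 6 and (7) give
$$c_{ij}\le\frac1{3w(i)}.$$
If $w(i)\ge2/3$, all these rates are in fact zero. For $i\in Y$ this is because $\varphi_i\equiv0$. For $i\in X$ it is because $w(j)\le1/3$, and so $\varphi_j\equiv1$. The sum of the rates at $i$ is then $\rho(i)k\le rk<k/3$.

If $w(i)<2/3$, put $\lambda=1/(3w(i))>1/2$. Then
$$\frac1k\sum_{j\sim i}c_{ij}\le\rho(i)+\lambda\bigl(d(i)-\rho(i)\bigr)\le\lambda\bigl(d(i)+\rho(i)\bigr)=\frac13.$$
This proves (a).

### 5.4. Choosing the samples

Fix adjacent $i\in X$ and $j\in Y$, and abbreviate $\pi=\pi_{ij}$ and $f=f_j$. We show that $\mathbb E\Delta_{ji}$ and $\mathbb E\Delta_{ij}$ are both at most $2\delta m^2$.

**The cost to $V_j$.** Fix $t$ and put $A_t=W_{j,t}\cap V_i$. Reveal the five samples for $(j,t)$ one at a time. Before the $l$th is revealed, the first $l-1$ coordinates of $z_{j,t}$ partition $V_i$ into $2^{l-1}$ possibly empty classes.

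For each such class $A$, with probability at least $1-2\varepsilon$, the number of its elements whose next coordinate is $1$ is within $\varepsilon m$ of $\pi|A|$. This follows from (R) if $|A|\ge\varepsilon m$, and is automatic otherwise.

There are $31$ classes to consider altogether. So, with probability at least $1-62\varepsilon$, each $z\in\{0,1\}^5$ is the vector of at most
$$\bigl(\pi^{|z|}(1-\pi)^{5-|z|}+5\varepsilon\bigr)m$$
elements of $V_i$, where $|z|$ is the number of ones in $z$. On this event, $|A_t|\le(f(\pi)+160\varepsilon)m$. Hence
$$\mathbb E\bigl(|A_t|-f(\pi)m\bigr)_+\le222\varepsilon m.$$

For $y\in V_{j,t}$, (1) gives $\operatorname{cost}_i(y)\le e_y(A_t)$. Therefore
$$\bigl(\operatorname{cost}_i(y)-c_{ji}m\bigr)_+\le\bigl(e_y(A_t)-|A_t|H(\pi)\bigr)_++\bigl(|A_t|-f(\pi)m\bigr)_+.$$
Sum over $t$ and $y\in V_{j,t}$, applying (4) to each $A_t$. By (2),
$$\mathbb E\Delta_{ji}\le\bigl(3TH(\varepsilon)+222\varepsilon\bigr)m^2\le\delta m^2.$$

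**The cost to $V_i$.** For $x\in V_i$, let
$$Z_x=\sum_{t=1}^T|V_{j,t}|\,\mathbf 1[x\notin W_{j,t}].$$
The $5T$ bits $z_{j,t}(x)_l$ are independent, with a common probability $\pi_x$ of being $1$. Each group has size at most $2m/T$, so
$$\mathbb EZ_x=(1-f(\pi_x))m,\qquad\operatorname{Var}Z_x\le\frac14\sum_t|V_{j,t}|^2\le\frac{m^2}{T}\le\delta^2m^2.$$
By (R), $|\pi_x-\pi|\le\varepsilon$ for all but $2\varepsilon m$ elements $x$. For each $x$ satisfying this inequality,
$$\mathbb E\bigl(Z_x-(1-f(\pi))m\bigr)_+\le(\delta+5\varepsilon)m.$$
For the other elements, this expectation is at most $m$.

By (1), $\operatorname{cost}_j(x)\le\sum_{t:\,x\notin W_{j,t}}e_x(V_{j,t})$. Hence
$$\bigl(\operatorname{cost}_j(x)-c_{ij}m\bigr)_+\le\sum_{t=1}^T\bigl(e_x(V_{j,t})-|V_{j,t}|H(\pi)\bigr)_++\bigl(Z_x-(1-f(\pi))m\bigr)_+.$$
Summing over $x$ and using (4) and (2), we obtain
$$\mathbb E\Delta_{ij}\le\bigl(3TH(\varepsilon)+\delta+7\varepsilon\bigr)m^2\le2\delta m^2.$$

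The sum in (b) therefore has expectation at most $2\delta k^2m^2\le2\delta n^2$, so some choice of samples satisfies (b). Lemmas 5 and 3 now give
$$g(n)\le(n+1)^{O_{\delta,\varepsilon}(1)}\,2^{\left(1/3+3\sqrt{3H(\delta)}\right)n}$$
for all sufficiently large $n$. Since $\delta$ can be arbitrarily small, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

The counting lower bound in Section 1 uses only posets of height at most two, so it applies here.

For the upper bound, let $P$ have height at most three, and use the partition of Section 3. Let the *level* of $v$ be the size of a longest chain with top element $v$. Put $u\lhd v$ if $u$ has smaller level than $v$. Obtain the cells by splitting $V_0$ and every group by level.

For each ordered grey pair, set
$$c_{ij}=\frac{d(j)}{d(i)+d(j)},$$
so that $c_{ij}+c_{ji}=1$. Triangle-freeness gives $d(j)\le1-d(i)$, and hence $c_{ij}\le1-d(i)$. Thus
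$$\sum_{j\sim i}c_{ij}\le k\,d(i)(1-d(i))\le k/4,$$
which is (a) with $c=1/4$.

Suppose $i\to j$, $u\in V_{i,t}$ and $v\in V_{j,t'}$. Exactly one of $u,v$ will know the other. Let $u$ know $v$ if the least nonnegative residue of $t+t'$ modulo $T$ is less than $\lfloor c_{ij}T\rfloor$, and let $v$ know $u$ otherwise. In all other pairs of elements, both know each other, and every element knows itself.

Properties (P1) and (P2) are clear. A $\lhd$-sequence consists of at most three elements, all distinct. Join two of its terms if one does not know the other. By Lemma 4 this graph is triangle-free, so it has fewer edges than vertices. Each edge prevents only one term from being a hub. Hence a hub exists, proving (P3).

Finally, for each ordered grey pair $(i,j)$, an element of $V_i$ knows at most $c_{ij}T+1$ groups of $V_j$. For large $n$, these groups contain at most
$$(c_{ij}T+1)(m/T+1)\le(c_{ij}+\delta)m$$
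elements. By (3), $\Delta_{ij}\le\delta m^2$, so (b) holds. Lemmas 5 and 3 complete the proof. ∎
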